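\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}^n}
\newcommand{\Sp}{\partial\mathbf{B}^n}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\left<#1,#2\right>}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp Agmon--Miranda principles]{Sharp Agmon--Miranda maximum principles in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, in every dimension, the best constants in the maximum modulus theorem for the Stokes system and in Miranda's inequality for the gradient of a biharmonic function in the unit ball of $\mathbf{R}^n$. For the Stokes system the extremal point is the centre. For the biharmonic equation it is the centre if $n\le3$, all points are extremal if $n=4$, and for $n\ge5$ the best constant is that of the half--space and is not attained. We also find the best constant for nearly incompressible Lam\'e systems, and show that the centre is not extremal when the two Lam\'e constants are equal.
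\end{abstract}

\maketitle

\section{Introduction}

\subsection{Maximum modulus estimates in the half--space}
Let $U$ be biharmonic in the half--plane $\mathbf{R}^2_+$, smooth up to the boundary and of at most linear growth. Then
\begin{equation*}
|\nabla U(x)|\le\frac4\pi\sup_{\partial\mathbf{R}^2_+}|\nabla U|,
\end{equation*}
and $4/\pi$ cannot be lowered. This is the simplest sharp form of the maximum principle of C. Miranda \cite{MIR} and S. Agmon \cite{AG}. Estimates of the same kind hold for the velocity in the Stokes system and for the displacement in the Lam\'e system,
\begin{equation*}
\Delta u=\nabla p,\quad \dv u=0,\qquad\text{and}\qquad \mu\Delta u+(\lambda+\mu)\nabla\dv u=0.
\end{equation*}
In elasticity the estimate is known as Fichera's maximum principle \cite{FI}. An example of G. P\'olya \cite{PO} in the three--dimensional ball shows that a factor greater than $1$ is needed there.

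G. Kresin and V. Maz'ya found the best constants in the half--space $\mathbf{R}^n_+$ for all three problems; see their book \cite{KM.BOOK} and their survey \cite{KM.SURVEY}. Put
\begin{equation*}
M(\kappa)=\alpha_n\int_{-1}^1\sqrt{(1-\kappa)^2(1-t^2)+(1+(n-1)\kappa)^2t^2}\,(1-t^2)^{\frac{n-3}2}dt,
\end{equation*}
where $\alpha_n=\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\frac{n-1}2))$. The half--space constant is $M(1)$ for the Stokes system, $M(\kappa)$ with $\kappa=(\lambda+\mu)/(\lambda+3\mu)$ for the Lam\'e system, and $M(-1)$ for the gradient of a biharmonic function.

\subsection{The problem in the unit ball}
Let $\B$ be the unit ball of $\mathbf{R}^n$, $n\ge2$. We consider the following question.

\begin{problem}\label{PROB}
Find the smallest constants in the inequalities
\begin{equation}\label{INEQ.S}
|u(x)|\le\mathcal{K}^S_n\max_{\Sp}|u|,\qquad x\in\B,
\end{equation}
for solutions $u\in C(\overline{\B})$ of the Stokes system, and
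\begin{equation}\label{INEQ.B}
|\nabla U(x)|\le\mathcal{K}^B_n\max_{\Sp}|\nabla U|,\qquad x\in\B,
\end{equation}
for biharmonic functions $U\in C^1(\overline{\B})$.
\end{problem}

W. Kratz studied \eqref{INEQ.S} in the disc \cite{K.95} and in the ball \cite{K.97,K.98}. In \cite{K.98} he showed that $\mathcal{K}^S_n=\max_x c_n(x)$, where $c_n(x)$ is the best constant at the point $x$. He expressed $c_n(x)$ through the Stokes--Poisson kernel and found its asymptotic behaviour near the boundary and for large $n$. The value $c_n(0)$ is elementary. As far as we know, the maximum over $x$ has not been determined for any $n\ge3$, and neither has $\mathcal{K}^B_n$. For $n=2$ the two inequalities are equivalent by means of the stream function. We include this case without claiming novelty for it.

We solve Problem \ref{PROB} in all dimensions (Theorems \ref{TH.STOKES} and \ref{TH.BIH}):
\begin{equation*}
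\mathcal{K}^S_n=M\left(\frac{n+2}2\right),\qquad
\mathcal{K}^B_n=\begin{cases}M\left(-\frac{n+2}{2n-2}\right),& n\le4,\\[2pt] M(-1),& n\ge4.\end{cases}
\end{equation*}
In particular $\mathcal{K}^B_4=2$, and
\begin{equation*}
\mathcal{K}^S_3=3+\frac{3\log(4+\sqrt{15})}{4\sqrt{15}}\approx3.40,\qquad
\mathcal{K}^B_3=\frac34+\frac{27}{8\sqrt5}\arcsin\frac{\sqrt5}3\approx2.02.
\end{equation*}
For the Lam\'e system our answer is partial. The centre is extremal if $\lambda\ge9\mu$, and in three dimensions if $\lambda\ge2\mu$, that is, if the Poisson ratio is at least $1/3$. Some restriction is necessary, because the centre is never extremal for $\lambda=\mu$ (Proposition \ref{PR.POISSON}).

The method comes from the Khavinson problem on the gradient of bounded harmonic functions. That problem was solved in the half--space by Kresin and Maz'ya \cite{KM.DCDS}, near the boundary of the ball by M. Markovi\'c \cite{MAR}, and in the whole ball by C. Liu \cite{LIU}. Markovi\'c writes the sharp coefficient as the $L^1$ norm of a kernel and transforms it by a M\"obius involution of the sphere. Then, following \cite{KM.DCDS}, he bounds the sum of two symmetric contributions by the square root of a quadratic expression which is exact in the extremal position. We apply this scheme to matrix kernels, pairing the points exchanged by the same involution. The additional difficulty is that our kernels contain an integral along the radius, and that the point varies as well as the direction.

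Section 2 gives representations of the kernel which are adapted to this pairing. In Section 3 we solve the resulting optimisation problem.

\section{Integral representations}

\subsection{A Poisson type formula}
For $-1\le\kappa\le1$ let $\mathcal{S}_\kappa$ be the class of vector fields $u\in C^\infty(\B)\cap C(\overline{\B})$ for which there is a harmonic function $p$ with
\begin{equation}\label{SYSTEM}
\Delta u=\nabla p,\qquad(1-\kappa)p+2\kappa\dv u=0.
\end{equation}
For $\kappa=1$ this is the Stokes system. For $|\kappa|<1$ it is the Lam\'e system with $\kappa=(\lambda+\mu)/(\lambda+3\mu)$. If $U\in C^1(\overline{\B})$ is biharmonic, then $\nabla U\in\mathcal{S}_{-1}$, with $p=\Delta U$. We put
\begin{equation*}
b=\frac{n-(n-2)\kappa}2\ge1,\qquad\gamma=1+\frac{(n-2)\kappa}2,\qquad\kappa_0=\frac{b+\gamma}b\,\kappa,
\end{equation*}
so that $b+\gamma=(n+2)/2$.

Let $\sigma$ be the normalized area measure on $\Sp$. For $x\in\B$ and $\zeta\in\Sp$ write $x=re$ with $r=|x|$, $|e|=1$, and
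\begin{gather*}
a=\sqrt{1-r^2},\qquad s=|\zeta-x|,\qquad\theta=\frac{\zeta-x}s,\qquad A=n\theta\theta^T-I,\\
P(x,\zeta)=a^2s^{-n},\qquad G(x,\zeta)=s^{-n}A.
\end{gather*}
Let $R=\ip x\nabla$. For $\beta>0$ the operator $R+\beta$ is invertible on $C^\infty(\B)$, and
\begin{equation*}
(R+\beta)^{-1}g(x)=\int_0^1\tau^{\beta-1}g(\tau x)\,d\tau.
\end{equation*}
The decomposition of $u$ in the next proof is classical in elasticity, and for the Stokes system a formula of this type is the starting point of Kratz's work.

\begin{lemma}\label{LE.KERNEL}
If $u\in\mathcal{S}_\kappa$, then $u(x)=\int_{\Sp}K_\kappa(x,\zeta)u(\zeta)\,d\sigma(\zeta)$, where
\begin{equation}\label{KERNEL}
K_\kappa(x,\zeta)=P(x,\zeta)(I+\kappa A)+\kappa\gamma\,a^2\int_0^1\tau^{b-1}G(\tau x,\zeta)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
After a dilation we may assume that $u$ and $p$ are smooth in the closed ball. The field $W=-\frac14(R+\frac n2)^{-1}\nabla p$ is harmonic and divergence free, and its Jacobian matrix is symmetric. Since $\Delta(a^2W)=-4(R+\frac n2)W=\nabla p$, the field $h=u-a^2W$ is the Poisson integral of $u|_{\Sp}$. Moreover,
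\begin{equation*}
\nabla\dv u=\nabla\dv h-2\nabla\ip xW=\nabla\dv h-2(R+1)W.
\end{equation*}
Taking the gradient of the second equation in \eqref{SYSTEM} we obtain
\begin{equation*}
(R+b)W=\frac\kappa2\nabla\dv h=\frac\kappa2\int_{\Sp}\nabla^2P(x,\zeta)\,u(\zeta)\,d\sigma(\zeta).
\end{equation*}
Let $\varphi=s^{2-n}/(n-2)$, or $\varphi=-\log s$ if $n=2$. Then $\nabla^2\varphi=G$ and $P=2R\varphi+s^{2-n}$. Hence
\begin{equation*}
\nabla^2P=(2R+n+2)G=2(R+b)G+2\gamma G.
\end{equation*}
So the kernel of $W$ is $\kappa G+\kappa\gamma(R+b)^{-1}G$, and \eqref{KERNEL} follows from $u=h+a^2W$.
\end{proof}

The matrix $K_\kappa$ is symmetric. Therefore, for every unit vector $\ell$,
\begin{equation}\label{UPPER}
|\ip{u(x)}\ell|\le\C_\kappa(x;\ell)\max_{\Sp}|u|,\qquad\text{where}\quad
\C_\kappa(x;\ell)=\int_{\Sp}|K_\kappa(x,\zeta)\ell|\,d\sigma(\zeta).
\end{equation}

\subsection{Integration over chords}
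For fixed $x$ we take $\theta\in\Sp$ as the variable instead of $\zeta$. We write $\E g=\int_{\Sp}g(\theta)\,d\sigma(\theta)$ and
\begin{equation*}
t=\ip\theta\ell,\qquad C=\ip\theta\zeta,\qquad z=\ip x\theta/C.
\end{equation*}
The variable $t$ has the density $\alpha_n(1-t^2)^{(n-3)/2}$ on $[-1,1]$. The next lemma is a form of Malmheden's theorem; see \cite{AKS}.

\begin{lemma}\label{LE.CHORD}
We have $C=\sqrt{a^2+\ip x\theta^2}$, $s=C(1-z)$, $C^2(1-z^2)=a^2$, and
\begin{equation*}
P(x,\zeta)\,d\sigma(\zeta)=(1+z)\,d\sigma(\theta).
\end{equation*}
\end{lemma}

\begin{proof}
The first three relations follow from $|x+s\theta|=1$. The solid angle formula gives $d\sigma(\theta)=Cs^{1-n}d\sigma(\zeta)$. Hence $P\,d\sigma(\zeta)=a^2(Cs)^{-1}d\sigma(\theta)=(1+z)\,d\sigma(\theta)$.
\end{proof}

The map $\theta\mapsto-\theta$ sends $\zeta$ to $x-a^2(\zeta-x)/|\zeta-x|^2$, the other end of the chord through $x$. This is the M\"obius involution used in \cite{MAR}. The words \emph{even} and \emph{odd} will refer to it. Thus $C$ and $A$ are even, while $t$ and $z$ are odd. In particular, for every real $\beta$ and every $x$,
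\begin{equation}\label{CONSTANT}
\int_{\Sp}P(x,\zeta)|\ell+\beta A\ell|\,d\sigma(\zeta)=\E|\ell+\beta A\ell|=M(\beta).
\end{equation}
Since $K_\kappa(0,\zeta)=I+\kappa_0A$, we have $\C_\kappa(0;\ell)=M(\kappa_0)$.

\subsection{An integral along a ray}
In this subsection $n\ge5$ and $N=n-2$. For $C\ge0$ put $g(\xi)=(1+2C\xi+\xi^2)^{-n/2}$ and
\begin{equation*}
j=j(C)=\int_0^\infty g\,d\xi,\qquad m=m(C)=N\int_0^\infty\xi g\,d\xi,\qquad\bar\xi=\frac m{Nj}.
\end{equation*}

\begin{lemma}\label{LE.M}
We have $m=1-NCj$ and
\begin{equation}\label{MOMENT}
(N-2)C\bar\xi+(N-1)\bar\xi^2\le1.
\end{equation}
The function $m$ is decreasing, and $m(C+y)\ge e^{-Dy}m(C)$ for $y\ge0$, where $D=\sqrt{\pi N/2}$.
\end{lemma}

\begin{proof}
Integrate over $(0,\infty)$ the derivatives of $(1+2C\xi+\xi^2)^{-N/2}$ and of $\xi(1+2C\xi+\xi^2)^{-N/2}$. This gives $m=1-NCj$ and
\begin{equation*}
j=(N-2)C\int_0^\infty\xi g\,d\xi+(N-1)\int_0^\infty\xi^2g\,d\xi.
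\end{equation*}
Now \eqref{MOMENT} follows from the Cauchy--Schwarz inequality.

As a function of $C$, $g$ is decreasing and logarithmically convex, so the same is true of $m$. Thus $-m'/m\le-m'(0)/m(0)=Nj(0)=NI_N$, where $I_N=\int_0^{\pi/2}\cos^N\phi\,d\phi$. Finally, $I_N^2\le I_NI_{N-1}=\pi/(2N)$.
\end{proof}

Return to $C=\ip\theta\zeta\in[a,1]$, and write $\zeta=C\theta+S\nu$, where $S=\sqrt{1-C^2}$ and $\nu$ is a unit vector orthogonal to $\theta$. Note that $S\nu=x-Cz\theta$ is even. Put
\begin{equation*}
\Omega=\Omega(C)=C+Nj(C)(1-C^2).
\end{equation*}

\begin{lemma}\label{LE.RAY}
The symmetric matrix $\mathcal{B}=s^{n-1}\int_0^1\tau^{n-2}G(\tau x,\zeta)\,d\tau$ satisfies
\begin{equation*}
\mathcal{B}\theta=\Omega\,\theta+Sm\,\nu,\qquad\mathcal{B}\nu=Sm\,\theta-Cm\,\nu,
\end{equation*}
and $\mathcal{B}=-jI$ on $\{\theta,\nu\}^\perp$. Moreover,
\begin{equation}\label{ODE}
-(1-C^2)\,m'(C)=\Omega(C)-(n-1)Cm(C).
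\end{equation}
\end{lemma}

\begin{proof}
The substitution $1/\tau=1+s\xi$ gives
\begin{equation*}
\mathcal{B}=\int_0^\infty\left(n\frac{yy^T}{|y|^2}-I\right)\frac{d\xi}{|y|^n},\qquad y=\theta+\xi\zeta,\quad|y|^{-n}=g(\xi).
\end{equation*}
Hence $\mathcal{B}=-jI$ on $\{\theta,\nu\}^\perp$. As $\mathcal{B}$ is trace free, its trace on the plane of $\theta$ and $\nu$ is $Nj$. The integrand applied to $\zeta$ equals $-\frac d{d\xi}(y/|y|^n)$, so $\mathcal{B}\zeta=\theta$. A symmetric $2\times2$ matrix is determined by its trace and its value on one nonzero vector. Since $m=1-NCj$, the stated matrix has trace $Nj$ and sends $\zeta$ to $\theta$. This proves the first assertion.

The same integral gives $\ip{\mathcal{B}\nu}\nu=-S^2m'/N-j$. Therefore $-S^2m'=Nj-NCm$, and $Nj=\Omega-Cm$ yields \eqref{ODE}.
\end{proof}

\subsection{The main representation theorem}
We now split the kernel in two ways. The first is suited to $\gamma>0$, and the second to the biharmonic equation with $n\ge5$, where $\gamma<0$.

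\begin{theorem}\label{TH.REP}
Let $\ell$ be a unit vector.

i) Put $Y=(1+z)/(1-z)$, $V=\kappa((n+2)t\theta-2\ell)$ and $Q(x,\zeta)=s^{-n}(Y\ell+V)$. Then $\ell+\kappa_0A\ell=\frac n{2b}(\ell+V)$, and
\begin{equation*}
K_\kappa(x,\zeta)\ell=\frac b{b+\gamma}P(x,\zeta)(\ell+\kappa_0A\ell)+\frac\gamma{b+\gamma}\frac n2\,a^2\int_0^1\tau^{b-1}Q(\tau x,\zeta)\,d\tau.
\end{equation*}

ii) Let $n\ge5$. Write $\ell=t\theta+\hat t\nu+\hat\ell$ with $\hat\ell\perp\theta,\nu$, and put
\begin{gather*}
c=\frac{n-4}2,\qquad k=1-m,\qquad\vartheta=C\bar\xi,\qquad\varepsilon=S\bar\xi,\qquad\eta=c(1-z),\\
v=2\ell-nt\theta,\qquad X=(1+\vartheta(1-z))\,t\theta+(\varepsilon t-\vartheta\hat t)\,\nu-\hat\ell/N.
\end{gather*}
Then $k>0$, $k(1+\vartheta)=C\Omega$, and
\begin{equation*}
K_{-1}(x,\zeta)\ell=P(x,\zeta)\bigl\{k\,(v+\eta X)+m\,(v+cs\ip x\ell\theta)\bigr\}.
\end{equation*}
\end{theorem}

\begin{proof}
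i) The definitions of $b$ and $\gamma$ give $b\ell+\kappa(b+\gamma)A\ell=\frac n2(\ell+V)$, which is the first identity. By \eqref{KERNEL},
\begin{equation*}
K_\kappa\ell-\frac b{b+\gamma}P(\ell+\kappa_0A\ell)=\frac{\gamma a^2}{b+\gamma}\Bigl\{s^{-n}\ell+\kappa(b+\gamma)(R+b)^{-1}G\ell\Bigr\}.
\end{equation*}
By Lemma \ref{LE.CHORD}, $Rs^{-n}=ns^{-n-1}\ip x\theta=\frac n2(Y-1)s^{-n}$. Hence $R+b$ transforms the expression in braces into $\frac n2Q$.

ii) For $\kappa=-1$ we have $b=n-1$ and $\kappa\gamma=c$, so $K_{-1}\ell=P(v+cs\mathcal{B}\ell)$. Since $k=NCj$, we have $C^2m=k\vartheta$, $CSm=k\varepsilon$ and $C\Omega=k+C^2m=k(1+\vartheta)$. As $cs=\eta C$, Lemma \ref{LE.RAY} gives
\begin{equation*}
cs\mathcal{B}\ell=\eta k\bigl\{(1+\vartheta)t\theta+\varepsilon\hat t\theta+(\varepsilon t-\vartheta\hat t)\nu-\hat\ell/N\bigr\}.
\end{equation*}
Finally, $S\hat t=\ip x\ell-Czt$, whence $\eta k\varepsilon\hat t=mcs\ip x\ell-\eta k\vartheta zt$.
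\end{proof}

\section{Solution to the optimisation problem}

\subsection{An auxiliary inequality}
By \eqref{UPPER}, we have to maximise $\C_\kappa(x;\ell)$ over $x$ and $\ell$. The following majorant for the contribution of the two ends of a chord plays the part of the square root majorant in \cite{KM.DCDS,MAR}.

\begin{lemma}\label{LE.PAIR}
Let $|\ell|=1$, $V\in\mathbf{R}^n$ and $F=|\ell+V|>0$. For $|z|<1$ put $Y=(1+z)/(1-z)$ and $w=z^2/(1-z^2)$. Then
\begin{equation*}
\frac{1+z}2|Y\ell+V|+\frac{1-z}2|Y^{-1}\ell+V|\le\sqrt{(1+4w)(F^2+4w)}\le F+2w\left(F+\frac1F\right).
\end{equation*}
\end{lemma}

\begin{proof}
Put $p_\pm=(1\pm z)/2$ and $Y_\pm=Y^{\pm1}$. Then $\sum p_\pm=\sum p_\pm/Y_\pm=1$ and $\sum p_\pm Y_\pm=1+4w$. By the Cauchy--Schwarz inequality, the square of the left side is at most
\begin{equation*}
\Bigl(\sum p_\pm Y_\pm\Bigr)\Bigl(\sum\frac{p_\pm}{Y_\pm}|Y_\pm\ell+V|^2\Bigr)=(1+4w)\bigl(1+4w+2\ip V\ell+|V|^2\bigr).
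\end{equation*}
This is the first inequality. The second follows by squaring, since $F+1/F\ge2$.
\end{proof}

For the vector $V$ of Theorem \ref{TH.REP} we have
\begin{equation*}
F=\sqrt{F_0^2(1-t^2)+F_1^2t^2},\qquad F_0=|1-2\kappa|,\quad F_1=|1+n\kappa|.
\end{equation*}

\begin{proposition}\label{PR.CENTRE}
Assume that $\gamma>0$, $F_0F_1>0$, and
\begin{equation}\label{COND}
b\,\E\bigl[t^2(F+F^{-1})\bigr]<\E F,\qquad\frac b{n-1}\E\bigl[(1-t^2)(F+F^{-1})\bigr]<\E F.
\end{equation}
Then $\C_\kappa(x;\ell)<M(\kappa_0)$ for all $x\ne0$ and all $\ell$.
\end{proposition}

\begin{proof}
The mean of $\ip e\theta^2$ for fixed $t$ is $\ip e\ell^2t^2+(1-\ip e\ell^2)(1-t^2)/(n-1)$. So \eqref{COND} implies $b\,\E[\ip e\theta^2(F+F^{-1})]<\E F$.

Apply Lemmas \ref{LE.CHORD} and \ref{LE.PAIR} at the point $\rho e$, $0<\rho<1$. There $w=\rho^2\ip e\theta^2/(1-\rho^2)$. The involution fixes $V$ and replaces $z,Y$ by $-z,Y^{-1}$. Hence
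\begin{equation*}
\int_{\Sp}|Q(\rho e,\zeta)|\,d\sigma(\zeta)=\frac{\E[(1+z)|Y\ell+V|]}{1-\rho^2}<\frac{\E F}b\left(\frac b{1-\rho^2}+\frac{2\rho^2}{(1-\rho^2)^2}\right).
\end{equation*}
Put $\rho=\tau r$. The last bracket, multiplied by $\tau^{b-1}$, is the derivative of $\tau^b/(1-\tau^2r^2)$ with respect to $\tau$. Therefore
\begin{equation*}
\frac n2\,a^2\int_0^1\tau^{b-1}\int_{\Sp}|Q(\tau x,\zeta)|\,d\sigma(\zeta)\,d\tau<\frac n{2b}\E F=M(\kappa_0).
\end{equation*}
It remains to use Theorem \ref{TH.REP} i) and \eqref{CONSTANT}.
\end{proof}

\begin{lemma}\label{LE.CASES}
The assumptions of Proposition \ref{PR.CENTRE} hold in each of the following cases:

a) $n\ge2$ and $5/6\le\kappa\le1$;

b) $n=3$ and $3/5\le\kappa\le1$;

c) $n\in\{2,3\}$ and $\kappa=-1$.
\end{lemma}

\begin{proof}
Only \eqref{COND} needs a proof. In cases a) and b) the function $F$ increases with $|t|$, and $F/|t|$ decreases. Apply Chebyshev's integral inequality with the measures $|t|\,d\sigma$ and $d\sigma$. Since $\E|t|^3/\E|t|=2/(n+1)$ and $\E t^2=1/n$, we get
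\begin{equation*}
\E[t^2F]\le\frac2{n+1}\E F,\qquad\frac1{n-1}\E[(1-t^2)F]\le\frac1n\E F.
\end{equation*}
Also $t^2/F\le F/F_1^2$. So the first condition in \eqref{COND} holds if
\begin{equation}\label{COND1}
b\left(\frac2{n+1}+\frac1{F_1^2}\right)<1.
\end{equation}

a) We have $b\le(n+10)/12\le n/2$ and $F_1^2\ge4n\kappa\ge10n/3$. The left side of \eqref{COND1} is thus at most $\frac23+\frac3{20}$. Next, $F\ge F_0(1-t^2)+F_1t^2$ gives
\begin{equation*}
\E F\ge3\kappa-1+\frac{2(1-\kappa)}n>\frac32\ge\frac1{F_0}.
\end{equation*}
Hence the left side of the second condition is at most $\frac bn(\E F+1/F_0)<\E F$.

b) Here $b\le6/5$ and $F_1\ge14/5$, so \eqref{COND1} holds. The function $F$ increases with $\kappa$, and $t$ is uniformly distributed. Therefore
\begin{equation*}
\E F\ge\frac{F_1}2\ge\frac75,\qquad\E F^{-1}\le\int_0^1\frac{5\,dt}{\sqrt{1+195t^2}}=\frac{5\log(14+\sqrt{195})}{\sqrt{195}}<\frac65.
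\end{equation*}
The left side of the second condition is at most $\frac65(\frac13+\frac37)\E F=\frac{32}{35}\E F$.

c) For $n=2$ we have $b=1$ and $F^2=9-8t^2$. The substitution $t^2\mapsto1-t^2$ preserves the distribution of $t^2$ and reduces this case to $\kappa=1$. For $n=3$ we have $b=2$ and $F^2=9-5t^2$. Then $F+F^{-1}\le10/3$ and $F\ge3-t^2$. Both left sides in \eqref{COND} are at most $20/9$, while $\E F\ge8/3$.
\end{proof}

\subsection{The Stokes and Lam\'e systems}
We use the classical fact that the Dirichlet problem in $\B$ with smooth data $f$ has a solution which is smooth up to the boundary. For the Lam\'e system $f$ is arbitrary. For the Stokes system it must satisfy $\int\ip f\zeta\,d\sigma=0$. See \cite{ADN,GALDI}.

\begin{theorem}\label{TH.STOKES}
For every $n\ge2$ the best constant in \eqref{INEQ.S} is
\begin{equation*}
\mathcal{K}^S_n=M\left(\frac{n+2}2\right)=\frac{n\alpha_n}2\int_{-1}^1\sqrt{1+n(n+2)t^2}\,(1-t^2)^{\frac{n-3}2}dt.
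\end{equation*}
For the Lam\'e system with $\mu>0$ and $\lambda\ge9\mu$, or with $n=3$, $\mu>0$ and $\lambda\ge2\mu$, the best constant in the same inequality is
\begin{equation*}
M\left(\frac{(n+2)\kappa}{n-(n-2)\kappa}\right),\qquad\kappa=\frac{\lambda+\mu}{\lambda+3\mu}.
\end{equation*}
In all these cases the constant is attained at $x=0$, and the best constant at any other point is strictly smaller.
\end{theorem}

\begin{proof}
The stated constants equal $M(\kappa_0)$, and we are in case a) or b) of Lemma \ref{LE.CASES}. The function $\C_\kappa(x;\ell)$ is continuous in $\ell$. So Proposition \ref{PR.CENTRE} gives $\max_\ell\C_\kappa(x;\ell)<M(\kappa_0)$ for $x\ne0$, while $\C_\kappa(0;\ell)=M(\kappa_0)$. By \eqref{UPPER} this proves the upper estimates.

The field $K_\kappa(0,\zeta)\ell$ has length $\frac n{2b}F>0$. Thus $f(\zeta)=K_\kappa(0,\zeta)\ell/|K_\kappa(0,\zeta)\ell|$ is smooth. Since $f(-\zeta)=f(\zeta)$, its flux is zero. The solution with boundary values $f$ satisfies $\ip{u(0)}\ell=M(\kappa_0)$ by Lemma \ref{LE.KERNEL}.
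\end{proof}

\subsection{Two estimates for $n\ge5$}
In this subsection $\kappa=-1$ and $n\ge5$, and we use the notation of Theorem \ref{TH.REP} ii). Put
\begin{equation*}
L=\sqrt{n(n-4)}=\sqrt{N^2-4},\qquad f(y)=\sqrt{4+y^2},\qquad\Psi(y)=\frac{f(y)-2}y.
\end{equation*}
Then $v=-Nt\theta+2\hat t\nu+2\hat\ell$ and $|v|=f(Lt)$. The first lemma shows that the term $v+\eta X$ produces a gain. The second bounds the loss caused by the other term. Both are proportional to
\begin{equation*}
\Gamma_x=\frac{c\,\alpha_n\,a^2m(a)}{2L}>0.
\end{equation*}

\begin{lemma}\label{LE.GAIN}
We have $\E[(1+z)k|v+\eta X|]\le\E[k|v|]-(3N-1)\Psi(L/D)\,\Gamma_x$.
\end{lemma}

\begin{proof}
Put $\beta=1+\vartheta(1-z)$. Then
\begin{equation*}\begin{split}
|v+\eta X|^2-|v|^2&=\eta\bigl(-2N\beta t^2+4\varepsilon t\hat t-4\vartheta\hat t^2-4|\hat\ell|^2/N\bigr)\\
&\quad+\eta^2\bigl(\beta^2t^2+(\varepsilon t-\vartheta\hat t)^2+|\hat\ell|^2/N^2\bigr).
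\end{split}\end{equation*}
We have $0<\eta<N-2$, and $(N-2)\vartheta\le1$ by \eqref{MOMENT}. After using $(\varepsilon t-\vartheta\hat t)^2\le2\varepsilon^2t^2+2\vartheta^2\hat t^2$, the coefficients of $\hat t^2$ and $|\hat\ell|^2$ are therefore negative. From $|v+\eta X|\le(|v+\eta X|^2+|v|^2)/(2|v|)$ we get
\begin{equation*}
|v+\eta X|\le|v|+\frac\eta{2|v|}\bigl(Ht^2+4\varepsilon t\hat t\bigr),\qquad H=-2N\beta+c(1-z)(\beta^2+2\varepsilon^2).
\end{equation*}
Multiply by $(1+z)k$ and integrate. The factor $(1+z)\eta=ca^2/C^2$ is even, and so are $k,\vartheta,\varepsilon,|v|$ and $\varepsilon\hat t$. Thus the term $\varepsilon t\hat t$ drops out, and $H$ may be replaced by its even part. That part is at most
\begin{equation*}
-(2N-c)(1+\vartheta)+c\,(3\vartheta+4\vartheta^2+2\varepsilon^2).
\end{equation*}
Since $2c=N-2$ and $\vartheta^2+\varepsilon^2=\bar\xi^2$, inequality \eqref{MOMENT} gives
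\begin{equation*}
c\,(3\vartheta+4\vartheta^2+2\varepsilon^2)\le\tfrac32\bigl((N-2)\vartheta+(N-1)\bar\xi^2\bigr)+\tfrac12(N-2)\vartheta^2\le\tfrac32(1+\vartheta).
\end{equation*}
So the even part of $H$ is at most $-\frac12(3N-1)(1+\vartheta)$. As $k(1+\vartheta)=C\Omega$, we obtain
\begin{equation}\label{GAIN}
\E[(1+z)k|v+\eta X|]\le\E[k|v|]-\frac{3N-1}4\,ca^2J,\qquad J=\E\left[\frac{\Omega}C\,\frac{t^2}{f(Lt)}\right].
\end{equation}

The function $\Omega/C=1+Nj(C)(1-C^2)/C$ decreases with $C$, and hence with $|\ip e\theta|$. The function $t^2/f(Lt)$ increases with $|t|$. The variables $\ip e\theta$ and $t$ have the same distribution. By the Hardy--Littlewood rearrangement inequality, $J$ is smallest for $\ell=e$, in which case $C=C(t)=\sqrt{a^2+r^2t^2}$. Put
\begin{equation*}
\Phi(t)=m(C(t))(1-t^2)^{\frac{n-1}2}.
\end{equation*}
Since $1-C(t)^2=r^2(1-t^2)$, equation \eqref{ODE} gives $\Phi'(t)=-(\Omega/C)\,t\,(1-t^2)^{(n-3)/2}$. Also $t/f(Lt)=f'(Lt)/L$. Integrating by parts,
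\begin{equation*}
J\ge-\frac{2\alpha_n}L\int_0^1f'(Lt)\Phi'(t)\,dt=2\alpha_n\int_0^1f''(Lt)\Phi(t)\,dt.
\end{equation*}
As $C(t)\le a+t$, Lemma \ref{LE.M} gives $m(C(t))\ge m(a)e^{-Dt}$. As $D^2\ge n-1$, for $0\le t<1/D$ we have
\begin{equation*}
\log(1-Dt)+Dt\le-\sum_{i\ge1}\frac{(Dt)^{2i}}{2i}\le\frac{n-1}2\log(1-t^2).
\end{equation*}
Thus $\Phi(t)\ge m(a)(1-Dt)$ on $[0,1/D]$, and
\begin{equation*}
J\ge2\alpha_nm(a)\int_0^{1/D}f''(Lt)(1-Dt)\,dt=\frac{2\alpha_nm(a)}L\Psi(L/D).
\end{equation*}
Insert this in \eqref{GAIN}.
\end{proof}

\begin{lemma}\label{LE.LOSS}
We have $\E[(1+z)m|v+cs\ip x\ell\theta|]\le\E[m|v|]+\dfrac{N^2}n\,\Gamma_x$.
\end{lemma}

\begin{proof}
Replacing $\ell$ by $-\ell$ if necessary, assume that $x_1=\ip x\ell\ge0$. Put $\delta=cNx_1s/L\ge0$. Since $\ip v\theta=-Nt$ and $L\le N$,
\begin{equation*}
|v+csx_1\theta|\le f(Lt-\delta)=f(Lt)-\delta f'(Lt)+\delta^2\int_0^1(1-\tau)f''(Lt-\tau\delta)\,d\tau.
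\end{equation*}
Multiply by $(1+z)m$ and integrate. The first term gives $\E[m|v|]$. The second gives zero, because $(1+z)s=a^2/C$ is even and $f'(Lt)$ is odd. In the third we use $m\le m(a)$, $x_1\le1$, $(1+z)s^2=a^2(1-z)$ and $L^2=2cn$. It contributes at most
\begin{equation*}
\frac{cN^2}{2n}\,a^2m(a)\int_0^1(1-\tau)\,\E[(1-z)f''(Lt-\tau\delta)]\,d\tau.
\end{equation*}
So it suffices to show that, for $0\le\tau\le1$,
\begin{equation}\label{SLICE}
\E[(1-z)f''(Lt-\tau\delta)]\le\frac{2\alpha_n}L.
\end{equation}

Write $x=x_1\ell+x_2\ell'$ with a unit vector $\ell'\perp\ell$, and let $t'=\ip\theta{\ell'}$. The joint density of $(t,t')$ on the unit disc is
\begin{equation*}
\frac N{2\pi}(1-t^2-t'^2)^{\frac{n-4}2}\le q(t'):=\frac N{2\pi}(1-t'^2)^{\frac{n-4}2}.
\end{equation*}
The integral $\int_{-1}^1q$ is the density of $t$ at $0$, that is, $\alpha_n$. By Lemma \ref{LE.CHORD}, $z$ and $s$ are the following functions of $\chi=x_1t+x_2t'$:
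\begin{equation*}
z(\chi)=\frac\chi{\sqrt{a^2+\chi^2}},\qquad s(\chi)=\sqrt{a^2+\chi^2}-\chi.
\end{equation*}
On the whole real line, the first is odd and increasing, and the second is positive and decreasing. Fix $t'$ and substitute $y=Lt-\tau\delta$. Then $dy/dt\ge L$ and $t\ge y/L$. Hence the left side of \eqref{SLICE} is at most
\begin{equation*}
\frac1L\int_{-1}^1q(t')\int_{-\infty}^\infty\bigl(1-z(x_1y/L+x_2t')\bigr)f''(y)\,dy\,dt'.
\end{equation*}
The term containing $z$ changes sign under $(y,t')\mapsto(-y,-t')$, so its integral vanishes. Since $\int_{-\infty}^\infty f''=2$, we obtain \eqref{SLICE}.
\end{proof}

\subsection{The biharmonic equation}
We can now complete the solution of Problem \ref{PROB}.

\begin{theorem}\label{TH.BIH}
The best constant in \eqref{INEQ.B} is as follows.

i) If $n=2$ or $n=3$, then
\begin{equation*}
\mathcal{K}^B_n=M\left(-\frac{n+2}{2n-2}\right)=\frac{n\alpha_n}{2n-2}\int_{-1}^1\sqrt{9(1-t^2)+(n-1)^2t^2}\,(1-t^2)^{\frac{n-3}2}dt.
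\end{equation*}
This is the best constant at $x=0$ and at no other point.

ii) If $n=4$, then $\mathcal{K}^B_4=2$, and this is the best constant at every point.

iii) If $n\ge5$, then
\begin{equation*}
\mathcal{K}^B_n=M(-1)=\alpha_n\int_{-1}^1\sqrt{4+n(n-4)t^2}\,(1-t^2)^{\frac{n-3}2}dt.
\end{equation*}
The best constant at each point is strictly smaller, and tends to $M(-1)$ as $|x|\to1$.
\end{theorem}

\begin{proof}
We begin with the upper estimates, using \eqref{UPPER} for $u=\nabla U$. In case i) they follow from Proposition \ref{PR.CENTRE} and Lemma \ref{LE.CASES} c). In case ii) we have $\gamma=0$, so $\C_{-1}(x;\ell)=M(-1)=2$ by \eqref{CONSTANT}. In case iii), Theorem \ref{TH.REP} ii) and Lemmas \ref{LE.CHORD}, \ref{LE.GAIN} and \ref{LE.LOSS} give
\begin{equation*}
\C_{-1}(x;\ell)\le M(-1)-(3N-1)\left(\Psi(\Lambda)-\frac{N^2}{n(3N-1)}\right)\Gamma_x,
\end{equation*}
where $\Lambda^2=L^2/D^2=2n(n-4)/(\pi(n-2))$. The function $\Psi$ is increasing, and the large bracket is positive:
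\begin{align*}
n=5:&\quad\Lambda>1,&&\Psi(1)=\sqrt5-2>\tfrac9{40};\\
n=6:&\quad\Lambda>\tfrac{16}{15},&&\Psi(\tfrac{16}{15})=\tfrac14>\tfrac{16}{66};\\
n\ge7:&\quad\Lambda>\tfrac32,&&\Psi(\tfrac32)=\tfrac13>\tfrac{N^2}{(N+2)(3N-1)}.
\end{align*}

We turn to sharpness. Consider boundary fields of the form
\begin{equation}\label{AXIAL}
\mathbf{f}(\zeta)=\phi(\ip\zeta\ell)\,\zeta+\psi(\ip\zeta\ell)\,\ell.
\end{equation}
If $\phi$ and $\psi$ are polynomials, then $\mathbf{f}$ coincides on $\Sp$ with the gradient of the polynomial
\begin{equation*}
U_0(y)=\tfrac12(|y|^2-1)\phi(\ip y\ell)+\int_0^{\ip y\ell}\psi.
\end{equation*}
Write $U_0=\sum_i(1-|y|^2)^ih_i$ with harmonic polynomials $h_i$. Then $h_0+(1-|y|^2)h_1$ is biharmonic and has the same gradient on $\Sp$. By uniform approximation and Lemma \ref{LE.KERNEL}, the best constant at $x$ is therefore at least $\int\ip{K_{-1}(x,\zeta)\ell}{\mathbf{f}}d\sigma$, for every field \eqref{AXIAL} with continuous $\phi,\psi$ and $|\mathbf{f}|=1$.

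In case i) take $x=0$ and $\mathbf{f}=K_{-1}(0,\zeta)\ell/|K_{-1}(0,\zeta)\ell|$. This gives $M(\kappa_0)$. For $n\ge4$ take $x=r\ell$ and $\mathbf{f}=v/|v|$, where $v=2\ell-nt\theta$. This field has the form \eqref{AXIAL}, because $\theta=(\zeta-r\ell)/s$ and $s$ depends only on $\ip\zeta\ell$. The operator norm of $A$ is $n-1$, and $\int|\zeta-y|^{-n}d\sigma(\zeta)=(1-|y|^2)^{-1}$. So \eqref{KERNEL} and \eqref{CONSTANT} give
\begin{equation*}
\int_{\Sp}\ip{K_{-1}(x,\zeta)\ell}{\mathbf{f}}d\sigma\ge M(-1)-\frac{(n-4)(n-1)}2\int_0^1\frac{1-r^2}{1-\tau^2r^2}\,d\tau.
\end{equation*}
The last term is zero for $n=4$, and tends to zero as $r\to1$ for $n\ge5$.
\end{proof}

\subsection{An exceptional Lam\'e system}
We close by showing that the extremality of the centre in Theorem \ref{TH.STOKES} does not extend to all elastic materials. For the Lam\'e system all smooth boundary data are admissible, so the best constant at $x$ is exactly $\max_\ell\C_\kappa(x;\ell)$.

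\begin{proposition}\label{PR.POISSON}
Let $n\ge2$ and $\lambda=\mu$, so that $\kappa=1/2$. If $e\perp\ell$, then $\C_{1/2}(re;\ell)>M(\kappa_0)=\C_{1/2}(0;\ell)$ for all sufficiently small $r>0$.
\end{proposition}

\begin{proof}
Here $b=\gamma=(n+2)/4$ and $\kappa_0=1$. Uniformly in $\zeta$,
\begin{equation*}
K_{1/2}(\pm re,\zeta)\ell=n\ip\zeta\ell\zeta\pm r\,v_1(\zeta)+O(r^2),
\end{equation*}
with a smooth field $v_1$. At $\zeta=e$ formula \eqref{KERNEL} reads
\begin{equation*}
K_{1/2}(re,e)\ell=\frac{1-r^2}2\left((1-r)^{-n}-b\int_0^1\tau^{b-1}(1-\tau r)^{-n}d\tau\right)\ell,
\end{equation*}
so $v_1(e)=\frac n{2(b+1)}\ell$. Let $v_1^\perp$ be the component of $v_1$ orthogonal to $\zeta$. Then $|v_1^\perp|\ge c_0>0$ near $e$.

By symmetry $\C_{1/2}(re;\ell)=\C_{1/2}(-re;\ell)$. The triangle inequality, after reflecting the second vector in the line through $\zeta$, gives
\begin{equation*}
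|n\ip\zeta\ell\zeta+rv_1|+|n\ip\zeta\ell\zeta-rv_1|\ge2\sqrt{n^2\ip\zeta\ell^2+r^2|v_1^\perp|^2}.
\end{equation*}
Near $e$ we may use $y=\ip\zeta\ell$ as one of the coordinates on the sphere. Thus, with positive constants $c_1,c_2,c_3$,
\begin{equation*}\begin{split}
\C_{1/2}(re;\ell)-\C_{1/2}(0;\ell)&\ge c_1\int_0^{c_2}\Bigl(\sqrt{n^2y^2+c_0^2r^2}-ny\Bigr)dy-O(r^2)\\
&\ge c_3\,r^2\log\frac1r-O(r^2),
\end{split}\end{equation*}
which is positive for small $r$.
\end{proof}

\begin{remark}
Proposition \ref{PR.CENTRE} gives the best constant for every Lam\'e system which satisfies its assumptions, and the ranges in Lemma \ref{LE.CASES} are not optimal. We have not determined the best constant for the remaining Lam\'e systems, in particular for $\lambda=\mu$.
\end{remark}

\end{document}
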